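\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nolistsep, noitemsep}
\usepackage{hyperref}

\newcommand{\avgdeg}{\overline{\Delta}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Transversals and local sparsity, one class at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the following theorem, due to Kang
and Kelly and, independently, to Glock and Sudakov.

Suppose that the vertices of a graph are divided into parts so that (a) every
part has average degree at most $d$, and (b) every vertex has $o(d)$ neighbours
in any one part. Then parts of size $d+o(d)$ are large enough to guarantee an
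independent transversal.

We sort the parts into a bounded number of classes and then deal with the
classes in turn. Both steps are instances of one elementary rounding lemma.
The proof needs neither Talagrand's inequality nor any preliminary reduction
of the local or maximum degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a finite graph $H$ whose vertex set is partitioned into sets $L(v)$,
one for each vertex $v$ of a loopless multigraph $G$. We call the sets $L(v)$
\emph{lists} and their elements \emph{colours}. If $H$ has edges between
distinct lists $L(u)$ and $L(v)$ only when $uv\in E(G)$, then $H$ is a
\emph{cover graph for $G$ via $L$}. An \emph{independent transversal} is an
independent set of $H$ with exactly one colour from each list. Edges inside a
list have no bearing on this notion, so we assume that there are none. The
following question goes back to Bollob\'as, Erd\H{o}s and
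Szemer\'edi~\cite{BES75}.
\begin{enumerate}[(A)]
\item\label{question} If the degrees in $H$ are at most $d$, how long must the
lists be to force an independent transversal?
\end{enumerate}
The answer is $2d$, by a theorem of Haxell~\cite{Hax01} and a construction of
Szab\'o and Tardos~\cite{SzTa06}. It is smaller when no colour has many
neighbours in a single list, that is, when the \emph{maximum colour
multiplicity} (or \emph{local degree})
\[
\mu_L(H)=\max_{c\in V(H),\,v\in V(G)}|N_H(c)\cap L(v)|
\]
is small. Ordinary list colouring gives cover graphs with $\mu_L(H)\le1$, and
for these Reed and Sudakov~\cite{ReSu02} obtained the answer $d+o(d)$. Loh and
Sudakov~\cite{LoSu07} extended this to all cover graphs with $\mu_L(H)=o(d)$.

\subsection*{Average colour degrees}

One may weaken the hypothesis of Question~\ref{question} by bounding only the
\emph{maximum average colour degree}
\[
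\avgdeg_L(H)=\max_{v\in V(G)}\frac1{|L(v)|}\sum_{c\in L(v)}\deg_H(c).
\]
In general the right constant then rises from $2$ to $4$;
see~\cite{GKTW23,WaWo22}. Kang and Kelly~\cite{KaKe22} and, independently,
Glock and Sudakov~\cite{GlSu22} showed that under local sparsity it remains
$1$. Their theorem also contains a result of Molloy and Thron~\cite{MoTh12} on
adaptable colouring. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{GlSu22,KaKe22}]\label{thm:main}
Let $\mu$ be a function with $\mu(d)=o(d)$ as $d\to\infty$. Then there is a
function $\lambda$ with $\lambda(d)=d+o(d)$ such that a cover graph $H$ for $G$
via $L$ has an independent transversal whenever
\begin{itemize}
\item $\avgdeg_L(H)\le d$,
\item $|L(v)|\ge\lambda(d)$ for all $v\in V(G)$, and
\item $\mu_L(H)\le\mu(d)$.
\end{itemize}
\end{theorem}

Both earlier proofs follow the plan of~\cite{LoSu07}. Colours of large degree
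are discarded, and the multiplicity is reduced by repeated random halving of
the lists. A nibble then improves the ratio of list size to average degree,
with both quantities followed by means of Talagrand's inequality. A separate
argument completes the transversal.

We instead split $V(G)$ once and for all into a bounded number of classes, over
which the neighbours of a typical colour are evenly spread. A single class is
so sparse that it can be coloured completely in one step. We colour the classes
in order, keeping track of just one number for each waiting vertex, a weighted
count of its useable colours. The splitting and the colouring only ask for
upper bounds on sums of independent variables, and one lemma supplies these.

The tools have clear antecedents. Lemma~\ref{lem:local} is a fractional version
of the counting argument of Rosenfeld~\cite{Ros20} and Wanless and
Wood~\cite{WaWo22}; see also Bernshteyn~\cite{Ber17}. The idea of replacing a
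bad event in the local lemma by a weighted sum of witnesses comes from the
fractional hitting sets of Harris and Srinivasan~\cite{HaSr19}, and
Lemma~\ref{lem:round} is a variant of their rounding theorem for matrices with
bounded column sums; see also Harvey~\cite{Har15}. The use of symmetric
polynomials for tail bounds is due to Schmidt, Siegel and
Srinivasan~\cite{SSS95}. Our weighted count is in the spirit of Raghavan's
pessimistic estimators~\cite{Rag88}, and convexity is already used to handle
average degrees in~\cite{KaKe22,MoTh12}. What we add is the class-by-class
scheme, together with forms of these tools that suit it and have short direct
proofs. No result from the cited papers is assumed.

\subsection*{Structure of the paper}

Section~\ref{sec:tools} proves the rounding lemma. In
Section~\ref{sec:phases} we state the two phases, prove the first, and deduce
Theorem~\ref{thm:main}. The second phase is proved in Section~\ref{sec:main}.
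Section~\ref{sec:conclusion} records the error term that the proof gives.

\section{Probabilistic tools}\label{sec:tools}

We write $z^+=\max\{z,0\}$ and $[r]=\{1,\dots,r\}$. Logarithms are natural. All
probability spaces, index sets and families are finite, and families may have
repeated members.

We begin with a local lemma for sums. Let $(X_u)_{u\in I}$ be independent
random variables. A \emph{penalty} is a random variable $Y\ge0$ together with a
\emph{support} $S(Y)\subseteq I$ and an \emph{owner} $o(Y)\in S(Y)$, such that
$Y$ is determined by $(X_u)_{u\in S(Y)}$.

\begin{lemma}\label{lem:local}
Let $\beta>1$, and suppose that a family of penalties satisfies
\begin{equation}\label{eq:local}
\sum_{Y:\,u\in S(Y)}\beta^{|S(Y)|}\,\E Y\le\beta-1
\qquad\text{for every }u\in I.
\end{equation}
Then with positive probability $\sum_{Y:\,o(Y)=v}Y<1$ for every $v\in I$.
\end{lemma}

\begin{proof}
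For $T\subseteq I$, let
\[
W_T=\prod_{v\in I}\Bigl(1-\sum_{Y:\,o(Y)=v,\ S(Y)\subseteq T}Y\Bigr)^+.
\]
We show by induction on $|T|$ that $\E W_{T-u}\le\beta\,\E W_T$ for all
$u\in T$. Since $W_\varnothing=1$, this gives $\E W_I>0$, which proves the
lemma.

Pass from $W_{T-u}$ to $W_T$ by inserting the penalties with
$u\in S(Y)\subseteq T$ one at a time. Inserting $Y$ lowers the factor of $o(Y)$
by at most $Y$. At that moment the product of the other factors is at most
$W_{T\setminus S(Y)}$, because every penalty appearing in $W_{T\setminus S(Y)}$
is already present and none of them is owned by $o(Y)$. Hence
\[
W_{T-u}-W_T\le\sum_{Y:\,u\in S(Y)\subseteq T}Y\,W_{T\setminus S(Y)}.
\]
Here $Y$ and $W_{T\setminus S(Y)}$ are independent, and
$\E W_{T\setminus S(Y)}\le\beta^{|S(Y)|-1}\,\E W_{T-u}$ by induction. So
\eqref{eq:local} gives $\E W_{T-u}-\E W_T\le(1-1/\beta)\,\E W_{T-u}$, as
required.
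\end{proof}

The rounding lemma says that if a random selection has few conflicts, then we
can avoid them all while keeping many sums not far above their expectations.

\begin{lemma}\label{lem:round}
For all $\delta,\eta\in(0,1]$ there is $\gamma>0$ such that the following holds
for $\beta=1+\delta$ and every $k>0$. Let $(X_u)_{u\in U}$ be independent random
vertices of a graph $\Gamma$, and for each $q\in Q$ let $\cF_q$ be a nonempty
family of functions $V(\Gamma)\to[0,\gamma k]$. Write
$f(X)=\sum_{u\in U}f(X_u)$. Suppose that every $u\in U$ satisfies
\begin{enumerate}[\upshape(a)]
\item\label{it:conflict}
$\sum_{u'\ne u}\Prob[X_uX_{u'}\in E(\Gamma)]\le\delta/8$, and
\item\label{it:column}
$\sum_{q\in Q}\frac1{|\cF_q|}\sum_{f\in\cF_q}\E f(X_u)\le k/\delta$.
\end{enumerate}
Then with positive probability no two of the $X_u$ are adjacent and
\[
\frac1{|\cF_q|}\sum_{f\in\cF_q}\bigl(f(X)-\beta^2\,\E f(X)\bigr)^+\le\eta k
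\qquad\text{for every }q\in Q.
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1]$ so small that
\begin{equation}\label{eq:gamma}
\frac{2\gamma}{\delta}\log\Bigl(1+\frac8{\delta\gamma}\Bigr)\le\eta,
\end{equation}
and put $t=\delta/(\gamma k)$ and $\alpha=\delta\gamma/8$. We apply
Lemma~\ref{lem:local} with $I$ the disjoint union of $U$ and $Q$, taking $X_q$
to be constant for $q\in Q$. There are two kinds of penalty.
\begin{itemize}
\item For each pair $\{u,u'\}\subseteq U$, take the indicator of
$X_uX_{u'}\in E(\Gamma)$, with support $\{u,u'\}$ and either member as owner.
\item For each $q\in Q$, $f\in\cF_q$ and $R\subseteq U$, take
\[
Y_{q,f,R}=\frac{\alpha}{|\cF_q|}\,e^{-\beta t\,\E f(X)}\prod_{u\in R}tf(X_u),
\]
with support $R\cup\{q\}$ and owner $q$.
\end{itemize}
Since
$\sum_R\prod_{u\in R}\beta t\,\E f(X_u)=\prod_{u\in U}(1+\beta t\,\E f(X_u))
\le e^{\beta t\,\E f(X)}$, independence gives
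\[
\sum_{R}\beta^{|R|+1}\,\E Y_{q,f,R}\le\frac{\alpha\beta}{|\cF_q|}
\quad\text{and}\quad
\sum_{R\ni u}\beta^{|R|+1}\,\E Y_{q,f,R}
\le\frac{\alpha\beta}{|\cF_q|}\cdot\beta t\,\E f(X_u).
\]
Thus the sum in~\eqref{eq:local} is at most $\alpha\beta\le\delta$ at an index
in $Q$. At an index in $U$, by~\ref{it:conflict} and~\ref{it:column}, it is at
most $\beta^2\delta/8+\alpha\beta^2tk/\delta=\beta^2\delta/4\le\delta$.

So with positive probability the penalties of each owner total less than $1$.
In such an outcome all the indicators vanish, and for every $q\in Q$, summing
over $R$,
\[
\frac1{|\cF_q|}\sum_{f\in\cF_q}e^{-\beta t\,\E f(X)}
\prod_{u\in U}\bigl(1+tf(X_u)\bigr)<\frac1\alpha.
\]
Let $D_f=f(X)-\beta^2\,\E f(X)$. We have $tf(X_u)\le\delta$, and
$1+y\ge e^{y/\beta}$ for $0\le y\le\delta$, so the average of $e^{tD_f/\beta}$
over $\cF_q$ is less than $1/\alpha$. As $e^{z^+}\le1+e^z$, Jensen's inequality
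bounds the average of $D_f^+$ by $(\beta/t)\log(1+1/\alpha)$, which is at most
$\eta k$ by~\eqref{eq:gamma}.
\end{proof}

\section{A two-phase procedure}\label{sec:phases}

Given $\delta\in(0,1]$, set
\[
\beta=1+\delta,\qquad r=\lceil8/\delta^3\rceil,\qquad
\eta=\frac{\delta}{\beta^7r^2},
\]
and let $\gamma=\gamma(\delta)$ be the constant that Lemma~\ref{lem:round}
provides for $\delta$ and $\eta$. In both phases, $k$ is a positive integer and
$H$ is a cover graph for $G$ via $L$ such that
\begin{equation}\label{eq:setting}
|L(v)|=k\ \text{ for all }v,\qquad
\avgdeg_L(H)\le d:=k/\beta^7,\qquad
\mu_L(H)\le\gamma k.
\end{equation}
Note that $\eta k=\delta d/r^2$.

For a partition of $V(G)$ into \emph{classes} $V_1,\dots,V_r$, possibly empty,
let $\deg_i(c)$ be the number of neighbours of the colour $c$ in
$\bigcup_{u\in V_i}L(u)$, and let $\theta(c)=\max_i\deg_i(c)$. Call the
partition \emph{balanced} if
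\begin{equation}\label{eq:balanced}
\frac1k\sum_{c\in L(v)}\theta(c)\le\frac{\beta^3d}{r}
\qquad\text{for every }v\in V(G).
\end{equation}
The first phase produces such a partition.

\begin{lemma}\label{lem:split}
If~\eqref{eq:setting} holds, then $V(G)$ has a balanced partition.
\end{lemma}

\begin{proof}
Place each $u\in V(G)$ in a uniformly random class $V_{i(u)}$, independently,
and regard $X_u=(u,i(u))$ as a vertex of the edgeless graph on
$V(G)\times[r]$. For $v\in V(G)$, let $\cF_v$ consist of the $kr$ functions
\[
f_{c,i}(u,j)=
\begin{cases}
|N_H(c)\cap L(u)|&\text{if }j=i,\\
0&\text{otherwise,}
\end{cases}
\qquad c\in L(v),\ i\in[r].
\]
Their values lie in $[0,\gamma k]$, and $f_{c,i}(X)=\deg_i(c)$ has expectation
$\deg_H(c)/r$. Condition~\ref{it:conflict} of Lemma~\ref{lem:round} is trivial,
and the sum in~\ref{it:column} equals
\[
\frac1{kr}\sum_{c\in V(H)}|N_H(c)\cap L(u)|
=\frac1{kr}\sum_{x\in L(u)}\deg_H(x)\le\frac dr\le\frac k\delta.
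\]
Take an outcome given by that lemma. Every colour $c$ satisfies
\[
\theta(c)\le\frac{\beta^2\deg_H(c)}r
+\sum_{i=1}^r\Bigl(\deg_i(c)-\frac{\beta^2\deg_H(c)}r\Bigr)^+,
\]
so the average of $\theta$ over any list is at most
$\beta^2d/r+r\eta k=(\beta^2+\delta)d/r\le\beta^3d/r$.
\end{proof}

The second phase colours the classes one after another.

\begin{lemma}\label{lem:colour}
If~\eqref{eq:setting} holds and $V(G)$ has a balanced partition, then $H$ has
an independent transversal.
\end{lemma}

Before proving this, we check that the two phases give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda(d)$ be the least positive integer $k$ such that
$k\ge(1+\delta)^7d$ and $\gamma(\delta)k\ge\mu(d)$ for some $\delta\in(0,1]$.
Since $\mu(d)=o(d)$, for each fixed $\delta$ we have
$d\le\lambda(d)\le\lceil(1+\delta)^7d\rceil$ once $d$ is large. Thus
$\lambda(d)=d+o(d)$.

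Given $H$ as in the theorem, take $k=\lambda(d)$ and a corresponding $\delta$.
Keep only $k$ colours of smallest degree in each list. This increases neither
$\avgdeg_L(H)$ nor $\mu_L(H)$, so~\eqref{eq:setting} holds after raising $d$ to
$k/\beta^7$. Now apply Lemmas~\ref{lem:split} and~\ref{lem:colour}.
\end{proof}

\section{The main phase}\label{sec:main}

It remains to prove Lemma~\ref{lem:colour}. Assume~\eqref{eq:setting} and fix a
balanced partition $V_1,\dots,V_r$. In round $i$ we choose a colour for every
vertex of $V_i$. We shall make sure that each of them still has at least
$\ell_i$ colours to choose from, where
\[
a=\frac{\beta^5d}{r}\qquad\text{and}\qquad\ell_i=\beta^6d-(i-1)a.
\]
Observe that $k=\beta\ell_1$, and that $\ell_i\ge\delta\beta^5d$ for all
$i\in[r]$.

If these choices are uniformly random, then a colour $c$ gains a chosen
neighbour in round $i$ with probability at most $\theta(c)/\ell_i$. This
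motivates the following weights. For $v\in V_j$, $c\in L(v)$ and
$1\le i\le j$, let
\[
w_i(c)=\prod_{h=i}^{j-1}\Bigl(1-\frac{\beta^2\theta(c)}{\ell_h}\Bigr)^+,
\]
so that $w_j(c)=1$. One may think of $w_i(c)$ as a cautious estimate of the
chance that $c$ survives from round $i$ until it is needed.

\begin{claim}\label{claim:rounds}
For each $i\in[r+1]$ there is an independent transversal $T_i$ of the lists of
$V_1\cup\dots\cup V_{i-1}$ such that the sets $L_i(v)=L(v)\setminus N_H(T_i)$
of useable colours satisfy
\begin{equation}\label{eq:invariant}
\sum_{c\in L_i(v)}w_i(c)\ge\ell_j+(j-i)\eta k
\qquad\text{whenever }i\le j\le r\text{ and }v\in V_j.
\end{equation}
\end{claim}

\begin{proof}
We use induction on $i$, starting with $T_1=\varnothing$. Let $v\in V_j$. The
function $g(z)=\prod_{h=1}^{j-1}(1-z/\ell_h)^+$ is convex and nonincreasing,
being a product of nonnegative, nonincreasing convex functions.
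By~\eqref{eq:balanced}, the average of $\beta^2\theta(c)$ over $L(v)$ is at most
$a$. So Jensen's inequality gives
\[
\sum_{c\in L(v)}w_1(c)\ge kg(a)
=k\prod_{h=1}^{j-1}\frac{\ell_{h+1}}{\ell_h}=\beta\ell_j.
\]
Since $\delta\ell_j\ge\delta^2d\ge\delta d/r=r\eta k$, this
proves~\eqref{eq:invariant} for $i=1$.

Now suppose that we have $T_i$ for some $i\le r$. For $u\in V_i$,
\eqref{eq:invariant} says that $|L_i(u)|\ge\ell_i$. Choose $X_u\in L_i(u)$
uniformly and independently for these $u$. For each $v$ in a later class, let
$B(v)=\{c\in L_i(v):w_i(c)>0\}$, and let $\cF_v$ consist of the single function
\[
f_v(x)=\sum_{c\in B(v)\cap N_H(x)}w_{i+1}(c),\qquad x\in V(H).
\]
This is the weight that $B(v)$ loses if $x$ is chosen. We verify the hypotheses
of Lemma~\ref{lem:round} with $\Gamma=H$ and $U=V_i$. First,
$0\le f_v(x)\le|N_H(x)\cap L(v)|\le\gamma k$. Next, each colour is chosen with
probability at most $1/\ell_i$, so every $u\in V_i$ satisfies
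\begin{gather*}
\sum_{u'\ne u}\Prob[X_uX_{u'}\in E(H)]
\le\sum_{x\in L(u)}\frac{\theta(x)}{\ell_i^2}
\le\frac{k\beta^3d/r}{(\delta\beta^5d)^2}=\frac1{r\delta^2}\le\frac\delta8,\\
\sum_v\E f_v(X_u)\le\E\deg_H(X_u)\le\frac{kd}{\ell_i}\le\frac k\delta.
\end{gather*}
Take an outcome given by the lemma, and let $T_{i+1}=T_i\cup\{X_u:u\in V_i\}$.
This set is independent, since the $X_u$ are useable and pairwise nonadjacent.

Finally let $v\in V_j$ with $j>i$. We have
$\E f_v(X)\le\sum_{c\in B(v)}w_{i+1}(c)\,\theta(c)/\ell_i$, and in our outcome
$f_v(X)\le\beta^2\,\E f_v(X)+\eta k$. Therefore
\begin{align*}
\sum_{c\in L_{i+1}(v)}w_{i+1}(c)
&\ge\sum_{c\in B(v)}w_{i+1}(c)-f_v(X)\\
&\ge\sum_{c\in B(v)}w_{i+1}(c)\Bigl(1-\frac{\beta^2\theta(c)}{\ell_i}\Bigr)
-\eta k
=\sum_{c\in L_i(v)}w_i(c)-\eta k,
\end{align*}
and~\eqref{eq:invariant} follows for $i+1$.
\end{proof}

The set $T_{r+1}$ is an independent transversal of $H$. This proves
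Lemma~\ref{lem:colour}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

We end with two remarks.

First, it is condition~\ref{it:column} of Lemma~\ref{lem:round} that lets us
treat multiplicity $o(d)$ directly. When the multiplicity is $\gamma k$ with
$\gamma$ constant, the failure probabilities need not tend to zero, while the
number of dependencies may grow with $k$. The symmetric local lemma is then
unavailable. Condition~\ref{it:column} measures the total influence of a
variable instead of the number of sums it enters, and the average colour degree
bounds exactly this.

Second, the proof never assumes that $d$ is large, and it gives an explicit
error term. Since $\eta=\Theta(\delta^7)$, inequality~\eqref{eq:gamma} holds
with $\gamma=\gamma_0\delta^9$ for a small absolute constant $\gamma_0$. Hence
for $1\le\mu\le d$, lists of size $d+O(d^{8/9}\mu^{1/9})$ suffice in
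Theorem~\ref{thm:main}. We have not tried to optimise the exponent, and it
would be interesting to know the true order of the error term.

\end{document}
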